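\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\Gop}{\mathcal G^{\mathrm{op}}}
\newcommand{\Ec}{\mathcal E_{\mathrm c}}
\newcommand{\Z}{\mathbb Z}

\title{Short proofs for the graph minor category and matching complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
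\maketitle

\begin{abstract}
Ai and Shi recently disproved the categorical graph minor conjecture and showed that it remains true for modules which see only the edge maps of minor morphisms. They also proved that the $i$th homology of the $d$-matching complex is finitely generated over the graph minor category, with torsion bounded in terms of $i$. We give simpler proofs of all three theorems and of the Noetherianity criterion behind the last two. The counterexample follows from the fact that contracting a spoke of a wheel destroys every $K_4$ minor. The criterion follows from a short induction on elements of least support, with no ordering of elements or morphisms. For matching complexes we need neither the criterion nor the work of Robertson and Seymour: Hall's theorem and an acyclic carrier argument show that the $i$th homology is a direct summand of a sum of homology groups of subgraphs with at most $16(i+2)^4$ edges. This also gives an explicit bound on the torsion, as asked by Ai and Shi.
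\end{abstract}

\section{Introduction}\label{sec:intro}

Robertson and Seymour~\cite{RS20} proved that every infinite sequence of graphs has a term which is a minor of a later term. An algebraic counterpart of their theorem was put forward by Miyata, Proudfoot and Ramos~\cite{MPR}. All graphs in this paper are finite, and loops and parallel edges are allowed.

Let $\cG$ be the \emph{graph minor category}. Its objects are the nonempty connected graphs, and a \emph{minor morphism} $\phi\colon H\to G$ records a way of contracting and deleting edges of $H$ so as to leave a copy of $G$; see Section~\ref{sec:trees}. In particular, $\phi$ determines an injection $\phi^*\colon E(G)\to E(H)$. A \emph{representation} of a category over a ring $R$ is a functor $M$ from that category to left $R$-modules. It is \emph{finitely generated} if some finite set of elements of the modules $M(y)$ lies in no proper subfunctor, and \emph{Noetherian} if all its subfunctors are finitely generated. Representations of $\Gop$ are called \emph{$\Gop$-modules}, and their subfunctors are called \emph{submodules}.

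The \emph{categorical graph minor conjecture}~\cite{MPR,Ramos} states that finitely generated $\Gop$-modules over a Noetherian ring are Noetherian. Miyata and Ramos~\cite{MR} proved the corresponding statement for graphs of bounded first Betti number. Ai and Shi~\cite{AS} refuted the conjecture, found a class of modules for which it holds, and recovered its intended application to matching complexes. Their main results are Theorems~\ref{thm:trees}, \ref{thm:edge}, \ref{thm:matching} and~\ref{thm:criterion} below. We prove all four, in full generality and without using any result of~\cite{AS}.

\subsection*{The counterexample}

\begin{theorem}[{\cite[Theorem~1.2]{AS}}]\label{thm:trees}
Over every nonzero ring, some $\Gop$-module with a single generator is not Noetherian. Hence the categorical graph minor conjecture fails, and $\Gop$ is not quasi-Gr\"obner in the sense of~\cite{SS}.
\end{theorem}

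We keep the module of spanning trees and the spanning stars of wheels from~\cite{AS}, but we choose a different submodule, namely the part of the module supported on graphs with a $K_4$ minor. The analysis of morphisms between two wheels in~\cite[Lemma~2.1]{AS} then becomes unnecessary.

\subsection*{Modules determined by edge maps}

\begin{theorem}[{\cite[Theorem~1.3]{AS}}]\label{thm:edge}
Let $M$ be a finitely generated $\Gop$-module over a left-Noetherian ring. If, for all objects $G$ and $H$, the map $M(\phi)$ of a minor morphism $\phi\colon H\to G$ is determined by $\phi^*$, then $M$ is Noetherian.
\end{theorem}

As in~\cite{AS}, this is deduced from Theorem~\ref{thm:criterion} and the labelled graph minor theorem~\cite{RS23}. The simplification lies in the proof of Theorem~\ref{thm:criterion}. Some input of the depth of~\cite{RS23} is to be expected here, because Theorem~\ref{thm:edge} implies the graph minor theorem for connected graphs (Remark~\ref{rem:gmt}).

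\subsection*{Matching complexes}

For $d\ge1$, the faces of the \emph{$d$-matching complex} $M_d(G)$ are the sets of edges of $G$ which have at most $d$ ends at each vertex. A loop has two ends at its vertex. The maps $\phi^*$ take faces to faces, and so they make $G\mapsto H_i(M_d(G);R)$ a $\Gop$-module.

\begin{theorem}[{\cite[Theorem~1.6]{AS}}]\label{thm:matching}
Fix $i\ge0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For all $d\ge1$ and all left-Noetherian rings $R$, the $\Gop$-module $G\mapsto H_i(M_d(G);R)$ is finitely generated.
\item One positive integer $b_i$ annihilates the torsion of $H_i(M_d(G);\Z)$ for all graphs $G$ and all $d\ge1$.
\end{enumerate}
\end{theorem}

The case of bounded first Betti number is due to Miyata and Ramos~\cite{MR}, and~(i) for $d=1$ and $R=\Z$ appears as a conjecture in~\cite{Ramos}. The proof in~\cite{AS} depends on the labelled graph minor theorem and is not effective. We obtain Theorem~\ref{thm:matching} from the following stronger statement, whose proof uses no well-quasi-ordering at all. For $B\subseteq E(G)$, we write $G[B]$ for the subgraph consisting of the edges in $B$ and their ends.

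\begin{theorem}\label{thm:local}
Let $i\ge0$ and $n_i=16(i+2)^4$. For every graph $G$, every $d\ge1$ and every ring $R$, the homomorphism
\[
\bigoplus_{B\subseteq E(G),\ |B|\le n_i}H_i(M_d(G[B]);R)\longrightarrow H_i(M_d(G);R)
\]
induced by the inclusions has a right inverse.
\end{theorem}

It follows that the generators in Theorem~\ref{thm:matching}(i) can be found on graphs with fewer than $3n_i$ edges, and that in~(ii) we may take
\begin{equation}\label{eq:b}
b_i=\bigl((i+2)^{n_i^{\,i+1}}\bigr)!\,.
\end{equation}
This answers the second part of~\cite[Question~7.1]{AS}, which asks for an explicit bound.

The tools in the proof of Theorem~\ref{thm:local} are classical. We first choose a bounded set of edges which contains substitutes for all other edges. This is the argument of the expansion lemma in kernelization; see Thomass\'e~\cite{Thomasse} and the survey~\cite{JMR}. We then split the identity of the chain complex into local pieces by the method of acyclic carriers~\cite[\S13]{Munkres}. The principle that well-separated substitutes force high connectivity is familiar from the work of Aharoni and Haxell~\cite{AH}. The conclusion is similar in spirit to the description of the tails of FI-modules by Patzt and Wiltshire-Gordon~\cite{PW}.

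\subsection*{The Noetherianity criterion}

Let $\cC$ be an essentially small category, and let $V$ be a faithful functor from $\cC$ to finite sets and injections. A \emph{$D$-colouring} of an object $y$ is a map $V(y)\to D$. A morphism $h$ between two coloured objects \emph{preserves colours} if $V(h)$ sends each element to an element of the same colour. Consider the following condition.
\begin{enumerate}[label=\textup{(W)}]
\item For every finite set $D$ and every infinite sequence $y_1,y_2,\dots$ of $D$-coloured objects, there is a colour-preserving morphism $y_j\to y_k$ for some $j<k$.
\end{enumerate}

\begin{theorem}[{\cite[Theorem~1.7]{AS}}]\label{thm:criterion}
If $(\cC,V)$ satisfies \textup{(W)}, then all finitely generated representations of $\cC$, or of any full subcategory of $\cC$, over a left-Noetherian ring are Noetherian.
\end{theorem}

Ai and Shi adapt the Gr\"obner method of Sam and Snowden~\cite{SS}. They order the sets $V(y)$, order morphisms lexicographically, construct a well-quasi-order on morphisms, and study ideals of leading coefficients. We use none of these steps. From their proof we keep the idea that colours can stand in for a compatible order, and we apply it to the support of an element, one coordinate at a time. Choosing each term of a bad sequence to be minimal is the device of Sarges's proof of the Hilbert basis theorem~\cite{Sarges}. Ghosh and Lasota~\cite{GL} use this device, and also keep track of supports, for equivariant ideals over totally ordered structures.

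\subsection*{Organisation}

Sections~\ref{sec:trees}, \ref{sec:criterion} and~\ref{sec:edge} prove Theorems~\ref{thm:trees}, \ref{thm:criterion} and~\ref{thm:edge}, respectively. Section~\ref{sec:matching} proves Theorems~\ref{thm:local} and~\ref{thm:matching}; it is independent of Sections~\ref{sec:criterion} and~\ref{sec:edge}. We close with some remarks in Section~\ref{sec:conclusion}.

\section{Minor morphisms and spanning trees}\label{sec:trees}

\subsection{Minor morphisms}

We use the definition of~\cite[Section~3.1]{MR} in the following equivalent form. A minor morphism $\phi\colon H\to G$ consists of
\begin{itemize}
\item vertex-disjoint trees $T_v$ in $H$, one for each $v\in V(G)$, which together cover $V(H)$;
\item an injection $\phi^*\colon E(G)\to E(H)$ whose image contains no edge of these trees;
\item for each edge $e$ of $G$, a bijection from the two ends of $e$ to the two ends of $\phi^*(e)$, under which an end at $v$ goes to an end in $T_v$.
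\end{itemize}
The set $K(\phi)$ of \emph{contracted} edges consists of the edges of the trees. The edges outside $K(\phi)$ and the image of $\phi^*$ are \emph{deleted}. Morphisms are composed by performing their contractions and deletions in succession, so that
\[
(\phi\psi)^*=\psi^*\phi^*\qquad\text{and}\qquad K(\phi\psi)=K(\psi)\cup\psi^*(K(\phi)).
\]
For $F\subseteq E(G)$, the degree in $\phi^*(F)$ of a vertex of $T_v$ is at most the degree of $v$ in $F$. This is why $\phi^*$ maps $M_d(G)$ into $M_d(H)$.

In Sections~\ref{sec:edge} and~\ref{sec:matching} we build minor morphisms with the following observation.

\begin{lemma}\label{lem:trees}
A nonempty family of vertex-disjoint trees in a connected graph can be enlarged, tree by tree, to vertex-disjoint trees covering all vertices, in such a way that no added edge has both ends in the union of the original trees.
\end{lemma}

\begin{proof}
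While some vertex is uncovered, some edge joins an uncovered vertex to one of the trees. Add this edge and this vertex to that tree.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:trees}}

Let $R$ be a nonzero ring and let $\bullet$ be the one-vertex graph without edges. A minor morphism $G\to\bullet$ amounts to the choice of a spanning tree of $G$ to be contracted. Let $P(G)$ be the free left $R$-module on these morphisms, and let $P(\psi)$ send $\tau$ to $\tau\psi$. The $\Gop$-module $P$ is generated by the identity of $\bullet$. Define a submodule $N$ by
\[
N(G)=\begin{cases}P(G)&\text{if $G$ has a $K_4$ minor,}\\0&\text{otherwise.}\end{cases}
\]

Suppose that $N$ is generated by finitely many nonzero elements $x_j\in N(G_j)$. Each $G_j$ then has a $K_4$ minor. Choose $m\ge3$ with $|V(G_j)|\le m$ for all $j$. Let $W$ be the wheel with $m$ spokes, and let $\sigma\colon W\to\bullet$ contract the spokes. Since $W$ has a $K_4$ minor, the basis element $\sigma$ lies in $N(W)$. So $\sigma$ is a linear combination of basis elements $\tau\psi$ with $\psi\colon W\to G_j$ for some $j$, and it must equal one of them.

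This morphism $\psi$ contracts some edge $e$, because $W$ has $m+1$ vertices, and $e$ is a spoke, because $K(\psi)\subseteq K(\sigma)$. Hence $W/e$ has $G_j$ as a minor, and so it has a $K_4$ minor. Three of the four branch sets avoid the centre of $W/e$, and they yield a triangle as a minor of the graph obtained by removing the centre. But that graph is a path, a contradiction.

Thus $P$ is not Noetherian. Finitely generated representations of a quasi-Gr\"obner category over $\Z$ are Noetherian~\cite[Theorem~1.1.3]{SS}, so $\Gop$ is not quasi-Gr\"obner.\qed

\section{The criterion via least supports}\label{sec:criterion}

Let $R$ be left-Noetherian. We write $hw$ for the image of an element $w$ under the map induced by a morphism $h$. A sequence of elements $w_n\in M(y_n)$ of a representation $M$ is \emph{bad} if no $w_n$ is an $R$-linear combination of elements $hw_j$ with $j<n$ and $h\colon y_j\to y_n$. As for modules over a ring, $M$ is Noetherian exactly when it has no infinite bad sequence, and the Noetherian property passes to subrepresentations, quotients and finite direct sums.

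For $m\ge0$, let $F_m(y)$ be the free left $R$-module on $V(y)^m$, with morphisms acting on each coordinate.

\begin{lemma}\label{lem:tuples}
If $(\cC,V)$ satisfies \textup{(W)}, then $F_m$ is Noetherian.
\end{lemma}

\begin{proof}
We use induction on $m$, for all pairs $(\cC,V)$ at once. Suppose that $w_n\in F_m(y_n)$, $n\ge1$, is a bad sequence.

If $m=0$, then every $w_n$ lies in $R$ and every morphism acts as the identity. By~(W) with one colour and Ramsey's theorem, we may pass to a subsequence in which there is a morphism $y_j\to y_n$ whenever $j<n$. The left ideals $Rw_1+\dots+Rw_n$ then increase strictly, which is impossible.

Let $m\ge1$. Sorting tuples by their first coordinate, write each $w\in F_m(y)$ as $\sum_{v\in V(y)}v\otimes w^v$ with $w^v\in F_{m-1}(y)$, and call $\{v:w^v\ne0\}$ the \emph{support} of $w$. Let $N_n$ be the subrepresentation generated by $w_1,\dots,w_{n-1}$. Replacing each $w_n$ by another element of the coset $w_n+N_n(y_n)$ changes none of the subrepresentations $N_n$, and so it leaves the sequence bad. We may therefore assume that the support $S_n$ of $w_n$ has the least size that occurs in this coset. As $w_n\ne0$, we can pick $v_n\in S_n$. Colour $V(y_n)$ with three colours, whose classes are
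\[
\{v_n\},\qquad S_n\setminus\{v_n\},\qquad V(y_n)\setminus S_n .
\]

The three-coloured objects and their colour-preserving morphisms form a category which again satisfies~(W), since a $D$-colouring of a three-coloured object is a colouring with $3|D|$ colours. By the induction hypothesis for this category, the sequence of elements $w_n^{v_n}\in F_{m-1}(y_n)$ is not bad there. So for some $n$ there is a relation
\[
w_n^{v_n}=\sum_t r_t\,h_t\bigl(w_{j_t}^{v_{j_t}}\bigr),
\]
in which $r_t\in R$, $j_t<n$, and each $h_t\colon y_{j_t}\to y_n$ preserves colours. Thus $h_t$ maps $S_{j_t}$ injectively into $S_n$ and sends $v_{j_t}$ to $v_n$. Consequently the element $w_n-\sum_tr_t\,h_tw_{j_t}$ of $w_n+N_n(y_n)$ has its support in $S_n\setminus\{v_n\}$, contrary to the minimality of $|S_n|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Full subcategories inherit~(W), so it is enough to treat $\cC$. For an object $x$, let $P_x(y)$ be the free left $R$-module on $\Hom_{\cC}(x,y)$. If $V(x)=\{u_1,\dots,u_m\}$, then $g\mapsto(gu_1,\dots,gu_m)$ embeds $P_x$ in $F_m$, because $V$ is faithful. Hence $P_x$ is Noetherian by Lemma~\ref{lem:tuples}. A representation generated by elements at the objects $x_1,\dots,x_s$ is a quotient of $P_{x_1}\oplus\dots\oplus P_{x_s}$, and so it is Noetherian too.
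\end{proof}

\section{Modules determined by edge maps}\label{sec:edge}

We quote the following case of the labelled graph minor theorem. It is obtained from the original statement by orienting the edges arbitrarily, giving all vertices one label, and ordering the labels by equality.

\begin{theorem}[{Robertson and Seymour~\cite[1.7]{RS23}}]\label{thm:RS}
Let $G_1,G_2,\dots$ be graphs whose edges are coloured from one finite set. Then there are $j<k$, vertex-disjoint nonempty connected subgraphs $\beta(v)$ of $G_k$ for $v\in V(G_j)$, and a colour-preserving injection $f\colon E(G_j)\to E(G_k)$ with the following property. If $e$ has ends $u$ and $v$, then $f(e)$ has one end in $\beta(u)$ and the other in $\beta(v)$, and it is an edge of neither subgraph.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Let $\Ec$ be the category with the same objects as $\cG$ whose morphisms $G\to H$ are the injections $\phi^*$ of the minor morphisms $\phi\colon H\to G$. The functor $G\mapsto E(G)$ is faithful on $\Ec$. To verify~(W), apply Theorem~\ref{thm:RS} to a sequence of edge-coloured objects, choose a spanning tree of each $\beta(v)$, and enlarge these trees by Lemma~\ref{lem:trees}. No edge $f(e)$ belongs to the enlarged trees. Together with $f$, they therefore define a minor morphism $\phi\colon G_k\to G_j$ with $\phi^*=f$, as required.

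By assumption, $M$ is a representation of $\Ec$. Its subrepresentations and their generating sets are the same over $\Ec$ as over $\Gop$. Now apply Theorem~\ref{thm:criterion}.
\end{proof}

\begin{remark}\label{rem:gmt}
Conversely, apply Theorem~\ref{thm:edge} to the constant module with value $\Z$, as in~\cite[Remark~4.6]{AS}. Given objects $G_1,G_2,\dots$ of $\cG$, the sequence of elements $1$ at these graphs is not bad. Hence some $G_j$ is a minor of a later $G_k$.
\end{remark}

\section{Matching complexes}\label{sec:matching}

Fix a graph $G$ and integers $d\ge1$ and $k\ge2$. If $d=1$ we delete all loops of $G$, which lie in no face. Thus every single edge is a face of $M_d(G)$. Chains in this section are oriented and augmented, so the empty face has dimension $-1$, and coefficients are integers until stated otherwise.

\subsection{A bounded set of substitutes}

Given $U\subseteq V(G)$, say that two edges have the same \emph{type} if they have equally many ends at $u$ for each $u\in U$. We regard a type as a set of edges.

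\begin{lemma}\label{lem:core}
There are $U\subseteq V(G)$ and $A\subseteq E(G)$ with $|A|\le16k^4-k$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item each vertex outside $U$ is incident with at most one edge of $A$;
\item if $T$ is a set of edges, $J$ is a subset of a type $\tau$, and $|T|+|J|\le k$, then at least $|J|$ edges of $A\cap\tau$ share no vertex outside $U$ with an edge of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $G$ has $2k$ pairwise vertex-disjoint edges, loops allowed, let $A$ consist of them and let $U=\emptyset$. All edges have the same type, and at least $2k-2|T|\ge|J|$ edges of $A$ avoid the ends of the edges in $T$.

Otherwise, let $C$ be the set of ends of a maximal family of pairwise vertex-disjoint edges. Then $|C|\le4k-2$, and every edge has an end in $C$. For $X\subseteq C$, let $N(X)$ be the set of vertices outside $C$ with a neighbour in $X$. Choose $X$ maximal subject to $|N(X)|\le k|X|$, and put $U=C\cup N(X)$. Then $|U|\le(k+1)|C|$, and each edge either has both ends in $U$ or joins $C\setminus X$ to a vertex outside $U$.

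By maximality, every nonempty $Y\subseteq C\setminus X$ has $|N(X\cup Y)|-|N(X)|>k|Y|$ neighbours outside $U$. Apply Hall's theorem to $k$ copies of each vertex of $C\setminus X$. This gives, for each $u\in C\setminus X$, a set of $k$ edges from $u$ to $V(G)\setminus U$, such that all the chosen edges have different ends outside $U$. Put these edges in $A$. From each type $\tau$ of edges with both ends in $U$, add $\min\{k,|\tau|\}$ edges to $A$.

Property~(a) holds by construction, and~(b) is clear for types with both ends in $U$. Every other type has $k$ edges in $A$. Each edge of $T$ has at most one end outside $U$, so it rules out at most one of them, and at least $k-|T|\ge|J|$ remain. Finally, there are at most $|C|(|U|+1)$ types, whence
\[
|A|\le k(4k-2)\bigl((k+1)(4k-2)+1\bigr)=16k^4-8k^2+2k\le16k^4-k.\qedhere
\]
\end{proof}

\subsection{Splitting the identity}

Fix $U$ and $A$ as in Lemma~\ref{lem:core}. For faces $S\subseteq F$ of $M_d(G)$ with $|F|\le k$, define a subcomplex
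\[
\Gamma(S,F)=\bigl\{J\in M_d(G):\ J\subseteq A\cup S,\ \ |J\cap\tau|\le|F\cap\tau|\text{ for every type }\tau\bigr\}.
\]
It grows with $S$ and with $F$, and $F$ is a face of $\Gamma(F,F)$.

\begin{lemma}\label{lem:acyclic}
The reduced homology of $\Gamma(S,F)$ vanishes outside degree $|F|-1$.
\end{lemma}

\begin{proof}
Filter the chain complex of $\Gamma(S,F)$ by the number of edges of a face which lie outside $A$. The $p$th quotient is the direct sum, over the $p$-element sets $T\subseteq S\setminus A$, of the chain complexes of
\[
L_T=\{J\subseteq A:\ T\cup J\in\Gamma(S,F)\},
\]
with degrees raised by $p$. So it suffices to show that the reduced homology of $L_T$ vanishes outside degree $|F\setminus T|-1$.

Let $A_T$ be the set of $a\in A$ such that all vertices outside $U$ have degree at most $d$ in $T\cup\{a\}$, and put $m_\tau=|(F\setminus T)\cap\tau|$. We claim that
\[
L_T=\{J\subseteq A_T:\ |J\cap\tau|\le m_\tau\text{ for every type }\tau\}.
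\]
The left side is clearly contained in the right. Let $J$ belong to the right side. Then $T\cup J$ has no more edges of any type than $F$ has, so the degree of a vertex of $U$ in $T\cup J$ is at most its degree in $F$. By Lemma~\ref{lem:core}(a), a vertex outside $U$ has the same degree in $T\cup J$ as in $T$, or as in $T\cup\{a\}$ for a single $a\in J$. All these degrees are at most $d$, which proves the claim.

An edge of $A$ that shares no vertex outside $U$ with an edge of $T$ lies in $A_T$. Hence Lemma~\ref{lem:core}(b), applied to $T$ and $(F\setminus T)\cap\tau$, gives $|A_T\cap\tau|\ge m_\tau$. So $L_T$ is the join, over all types $\tau$, of the $(m_\tau-1)$-skeleton of a simplex with at least $m_\tau$ vertices. The reduced homology of such a skeleton is free and vanishes outside degree $m_\tau-1$. By the K\"unneth formula, that of the join vanishes outside degree $\sum_\tau m_\tau-1=|F\setminus T|-1$.
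\end{proof}

\begin{proposition}\label{prop:split}
On the chains of $M_d(G)$ of dimension at most $k-1$, the identity is a sum of chain maps $\pi_S$, indexed by the faces $S$ with $|S|\le k$, such that $\pi_S$ takes values in the chains of $M_d(G[A\cup S])$.
\end{proposition}

\begin{proof}
Orient each face $F$, and write $[F]$ for the resulting basis element. By induction on $|F|\le k$, we define chains $\pi_S[F]$ of dimension $|F|-1$ such that
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\pi_S[F]$ is a chain of $\Gamma(S,F)$ if $S\subseteq F$, and is zero otherwise;
\item $\partial\pi_S[F]=\pi_S\partial[F]$;
\item $\sum_S\pi_S[F]=[F]$.
\end{enumerate}
Assume that this has been done for all smaller faces. If $S\not\subseteq F$, put $\pi_S[F]=0$; then both sides of~(2) vanish. If $S\subsetneq F$, then $\pi_S\partial[F]$ is a cycle of dimension $|F|-2$ in $\Gamma(S,F)$, by~(1) and~(2) for smaller faces. By Lemma~\ref{lem:acyclic} it is the boundary of a chain of $\Gamma(S,F)$, and we let $\pi_S[F]$ be such a chain. Finally, put
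\[
\pi_F[F]=[F]-\sum_{S\subsetneq F}\pi_S[F].
\]
This is a chain of $\Gamma(F,F)$, and~(3) holds. Its boundary is $\partial[F]-\sum_{S\subsetneq F}\pi_S\partial[F]$, which equals $\pi_F\partial[F]$ by~(1) and~(3) for smaller faces. This completes the induction. The proposition follows, as $\Gamma(S,F)\subseteq M_d(G[A\cup S])$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:local} and~\ref{thm:matching}}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Apply Proposition~\ref{prop:split} with $k=i+2$, discard dimension $-1$, and tensor with $R$. The maps $\pi_S$ are defined up to dimension $i+1$, so they induce homomorphisms
\[
H_i(M_d(G);R)\longrightarrow H_i(M_d(G[A\cup S]);R).
\]
Composed with the maps induced by the inclusions, these add up to the identity. As $|A\cup S|\le16k^4=n_i$, they provide the required right inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
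(i) Let $H$ be connected, and let $B\subseteq E(H)$ with $1\le|B|\le n_i$. Apply Lemma~\ref{lem:trees} to the vertices of $H[B]$, regarded as one-vertex trees, and contract the resulting trees. This gives a connected graph with $H[B]$ as a spanning subgraph. Delete all its edges except those of $B$ and of one spanning tree. We obtain a minor morphism $\phi\colon H\to H'$, where $H'$ has fewer than $3n_i$ edges, and the inclusion of $M_d(H[B])$ in $M_d(H)$ factors through $\phi^*\colon M_d(H')\to M_d(H)$.

The set $B=\emptyset$ contributes no homology. So, by Theorem~\ref{thm:local}, our $\Gop$-module is generated by its values at the connected graphs with fewer than $3n_i$ edges. There are finitely many such graphs up to isomorphism, and each value is a finitely generated $R$-module because $R$ is left-Noetherian.

(ii) By Theorem~\ref{thm:local}, the group $H_i(M_d(G);\Z)$ embeds in a direct sum of groups $H_i(\Delta;\Z)$, where each complex $\Delta$ has at most $n_i$ vertices. There are only finitely many such complexes up to isomorphism, so $b_i$ exists.

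To obtain~\eqref{eq:b}, we use the standard determinant estimate, as in~\cite{Kalai}. The torsion subgroup of $H_i(\Delta;\Z)$ is that of the cokernel of the boundary matrix $\partial_{i+1}$. Its order divides every $r\times r$ minor of this matrix, where $r\le n_i^{\,i+1}$ is the rank. Each column has $i+2$ nonzero entries, all equal to $\pm1$. By Hadamard's inequality the order is at most $(i+2)^{r/2}$, and so it divides the integer in~\eqref{eq:b}.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\subsection*{The size of generators}

We have made no attempt to optimise $n_i$ or $b_i$, and we do not determine the least value of $b_1$, which is the first part of~\cite[Question~7.1]{AS}.

\begin{question}
Does Theorem~\ref{thm:local} remain true with $n_i$ replaced by a quadratic function of $i$?
\end{question}

\subsection*{Other complexes}

Ai and Shi also apply Theorem~\ref{thm:criterion} to other complexes of edge sets and to immersions~\cite[Corollaries~5.3 and~6.2]{AS}. Section~\ref{sec:criterion} shortens those proofs as well, but they still rely on~\cite{RS23}. The argument of Section~\ref{sec:matching} does not cover them as it stands, since Lemma~\ref{lem:acyclic} uses the fact that being a face can be checked at each vertex separately.

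\end{document}
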